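\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\MS}{\operatorname{SS}}

\begin{document}

\title{Real singularities with constant Milnor number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider connected families of real analytic function germs whose complexifications have constant Milnor number. We prove, in any dimension, that the compactly supported cohomology of the real contact loci is constant. The constancy of the real log canonical threshold, of the Fukui invariants and of the Koike--Parusi\'nski zeta functions follows, as does the stability of the integrals of $|f_t|^{-c}$.
\end{abstract}
\maketitle

\section{Introduction}

Let $f:(\bR^n,0)\to(\bR,0)$ be a non-zero analytic function germ, and let $\mu(f)$ be the Milnor number of its complexification. For each sign, let $\lambda^\pm(f)\in(0,\infty]$ be the supremum of the numbers $c$ such that $|f|^{-c}$ is integrable near $0$ on the set $\{\pm f>0\}$. The smaller of the two is the \emph{real log canonical threshold} $\lambda(f)$, see \cite{Sa,Ja}. It is the growth exponent of the volume of $\{|f|\le\varepsilon\}$ near $0$. We are interested in its behaviour in the following families.

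\subsection{Definition}\label{family}
A \emph{real $\mu$-constant family} consists of analytic germs $f_t:(\bR^n,0)\to(\bR,0)$, indexed by a connected space $T$, such that the Taylor coefficients of $f_t$ are continuous in $t$ and $\mu(f_t)$ is finite and independent of $t$.

\subsection{Definition}\label{contact}
For $m\ge1$, the \emph{real contact loci} $\cX_m^\pm(f)\subset\bR^{nm}$ are the sets of real jets $\gamma(s)=\gamma_1s+\dots+\gamma_ms^m$ such that
$$f(\gamma(s))=cs^m+O(s^{m+1}),\qquad \pm c>0.$$

The \emph{Fukui invariants} \cite{Fu} record for which $m$ these sets are non-empty. The \emph{zeta functions} of Koike and Parusi\'nski \cite{KP} are the series $\sum_m(-1)^{nm}\chi_c(\cX_m^\pm(f))\,z^m$. Both are invariants of the blow-analytic equivalence of Kuo \cite{Ku}.

Over $\bC$, a constant Milnor number forces a constant log canonical threshold (Varchenko \cite{V2}), multiplicity (Fern\'andez de Bobadilla and Pe\l ka \cite{FP}) and corank (Sampaio \cite{Sam}). This leads to two questions about real points.

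\medskip\noindent{\bf Question A.}
Is the real log canonical threshold constant in a real $\mu$-constant family? For an analytic family, do the convergent integrals of $|f_t|^{-c}$ depend continuously on $t$?

\medskip\noindent{\bf Question B.}
Are the Fukui invariants and the zeta functions constant in a real $\mu$-constant family?
\medskip

These invariants are constant when the family has a simultaneous real resolution. Resolutions of this kind, and blow-analytic trivializations, have been constructed under weighted homogeneity or non-degeneracy assumptions, see \cite{FY,FuP} and, over $\bC$, \cite{LMS}. We know of no such construction for a general family. The complex threshold is semicontinuous, and the complex integrals are stable, in every deformation \cite{DK}. The real analogues hold in two variables \cite{Ka,PSS}, but fail in three, by Varchenko's example \cite{V1}. Jaudon \cite{Ja} points out that the real threshold does not simply inherit the rigidity theorem of \cite{V2} either. The connectedness of the set of \emph{real} parameters in Definition \ref{family} is indeed essential, see Example \ref{examples}.

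We answer both questions positively, for all $n$, by showing that the groups $H_c^*(\cX_m^\pm(f_t);\bZ)$ do not depend on $t$ (Theorem \ref{main}). For a real polynomial with arbitrary singularities, the same invariants are locally constant along the real parts of complex Whitney strata (Theorem \ref{whitney}). We do not prove that real $\mu$-constant families are topologically or blow-analytically trivial.

The proof deforms jets inside finite dimensional spaces of Laurent polynomials. That contact loci should be governed by a Morse theory of loops is the idea behind the arc--Floer conjecture of \cite{BFLN}, which builds on \cite{Mc}; the proof in \cite{FP} uses Floer homology. We use neither, but we borrow the Fourier decomposition of the action functional from Conley and Zehnder \cite{CZ}, and the linking argument from Benci and Rabinowitz \cite{BR}. The logarithmic term in our functional is the one used by Ginsburg \cite{Gi} for open embeddings, and the roles of positive and negative weights are as in hyperbolic localization \cite{Br}.

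\section{Deformation of jets}

In this section we bound the microsupport of two sheaves built from jets, and we relate these sheaves to the contact loci. Homology has coefficients in $\bZ$. For sheaves and their microsupport $\MS$ we follow \cite{KS}.

\subsection{}\label{setting}
Let $I\subset\bR^k$ be open, $k\ge0$, and put $Y=\bR^n\times I$. Let $F(x,t)$ be a polynomial in $x$ whose coefficients are real analytic functions of $t\in I$. Fix $m\ge1$. Denote by $J_m=Y\times\bR^{nm}$ the space of pairs $(\gamma,t)$, where $\gamma(s)=\gamma_0+\gamma_1s+\dots+\gamma_ms^m$ and $\gamma_j\in\bR^n$. Let
$$\pi:J_m\to Y,\qquad (\gamma,t)\mapsto y=(\gamma_0,t),$$
and let $\Phi_j$ be the coefficient of $s^j$ in $F(\gamma(s),t)$. Set
$$K_m^\pm=R\pi_!\,\bZ_{\{\pm\Phi_m\ge0\}},\qquad P=\{\Phi_m>0\},\qquad P_W=P\cap\pi^{-1}(W).$$
The sets $\{\pm\Phi_m\ge0\}$ and $P$ are subanalytic in $Y\times\bR\mathbb P^{nm}$, so $K_m^\pm$ and $R\pi_!\bZ_P$ are $\bR$-constructible. Moreover
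\begin{equation}\label{support}
\operatorname{supp}K_m^\pm\subset\{\partial_xF=0\}.
\end{equation}
Indeed, $\Phi_m$ is the sum of $\partial_xF(y)\cdot\gamma_m$ and of terms without $\gamma_m$. If $\partial_xF(y)\neq0$, the fibre of $\{\pm\Phi_m\ge0\}$ over $y$ is therefore homeomorphic to a closed half-space, and its compactly supported cohomology is zero.

For a function $g$ on the unit circle $S^1\subset\bC$, we write $\langle g\rangle$ for its mean value, and $\|g\|=\langle|g|^2\rangle^{1/2}$.

\subsection{Definition}\label{free}
A covector $\xi=(\xi',\xi'')\in\bR^n\times\bR^k$ at $y_0=(x_0,t_0)\in Y$ is \emph{free} if, for some $\varepsilon>0$, there are no continuous loop $\gamma:S^1\to\bC^n$, parameter $t\in I$ and constant $c\in\bR$ satisfying the four inequalities
$$\sup|\gamma-x_0|<\varepsilon,\qquad |t-t_0|<\varepsilon,$$
$$\|cs^{-m}\partial_xF(\gamma(s),t)-\xi'\|<\varepsilon,\qquad
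|\langle cs^{-m}\partial_tF(\gamma(s),t)\rangle-\xi''|<\varepsilon.$$

The free covectors form an open subset of $T^*Y$, disjoint from the zero section. It is stable under $\xi\mapsto-\xi$, and it is the same for $F$ and for $-F$.

\subsection{Proposition}\label{push}
{\sl Let $h$ be a $C^\infty$ function near $y_0$, with $h(y_0)=0$ and $dh(y_0)$ free. Every small open neighbourhood $W$ of $y_0$ contains an open neighbourhood $W'$ such that the map
$$H_*(P_{W'},P_{W'\cap\{h<0\}})\longrightarrow H_*(P_W,P_{W\cap\{h<0\}})$$
is zero.}

\medskip
We give the proof in \S\ref{proofpush}, after introducing a function on a space of loops.

\subsection{Laurent loops}\label{loops}
Put $\xi=dh(y_0)$, take $\varepsilon\le1$ as in Definition \ref{free}, and put $\kappa=\varepsilon/4$. After shrinking $W$, we may assume that it is a ball of radius $r<\varepsilon/2$ centred at $y_0$, that $h$ is defined near $\overline W\subset Y$, and that $|dh-\xi|\le\kappa$ on $\overline W$.

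For $N\ge m$, consider the pairs $(\gamma,t)$ with
$$\gamma(s)=\sum_{|j|\le N}\gamma_js^j,\qquad \gamma_j\in\bR^n.$$
They form a space $Y\times E_+\times E_-$, where $y=(\gamma_0,t)$ and $E_\pm\cong\bR^{nN}$ collects the $\gamma_j$ with $\pm j>0$. This space contains $J_m$. Although its coefficients are real, $\gamma$ maps $S^1$ into $\bC^n$. Define
$$\Phi=\langle s^{-m}F(\gamma(s),t)\rangle,\qquad Q=\sum_j j|\gamma_j|^2,\qquad R=\sum_j j^2|\gamma_j|^2 .$$
The function $\Phi$ is the coefficient of $s^m$ in $F(\gamma(s),t)$. It is real, and on $Y\times E_+\times\{0\}$ it equals $\Phi_m$ of the $m$-jet of $\gamma$.

Let $\eta>0$ satisfy
\begin{equation}\label{eta}
2m\eta\le\kappa^2.
\end{equation}
On the set $\{y\in\overline W,\ \Phi>0\}$ we put
$$A=h(y)+Q-\eta\log\Phi .$$
The dilation $\gamma(s)\mapsto\gamma(\rho s)$, $\rho>0$, preserves $y$ and multiplies $\Phi$ by $\rho^m$. Its generator $\theta=\sum_j j\gamma_j\cdot\partial/\partial\gamma_j$ therefore satisfies
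\begin{equation}\label{euler}
dA(\theta)=2R-m\eta .
\end{equation}

\subsection{Lemma}\label{gradient}
{\sl For each $\eta$ satisfying \eqref{eta} there is an $N\ge m$ with the following property. At any point where $y\in\overline W$, $\Phi>0$, $A\le1$ and $\partial A/\partial\gamma_j=0$ for all $j\ne0$, one has $|\partial_yA|>\kappa$.}

\begin{proof}
Suppose that for every $N\ge m$ there is such a point $(\gamma,t)$ with $|\partial_yA|\le\kappa$. By \eqref{euler}, $R=m\eta/2$ at this point. The Cauchy--Schwarz inequality gives
\begin{equation}\label{bounds}
\sum_{j\neq0}|\gamma_j|\le2\sqrt R\le\kappa,\qquad
\sum_{|j|>l}|\gamma_j|\le\sqrt{2R/l}\quad(l\ge1).
\end{equation}
Since $|Q|\le R\le1$ and $A\le1$, we have $\eta\log\Phi\ge\min_{\overline W}h-2$. Hence $c:=\eta/\Phi$ is bounded independently of $N$.

Write $g(s)=cs^{-m}\partial_xF(\gamma(s),t)=\sum g_js^j$. Differentiation gives
$$\frac{\partial A}{\partial\gamma_j}=2j\gamma_j-g_{-j}\quad(j\ne0),\qquad
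\partial_yA=dh(y)-\bigl(g_0,\langle cs^{-m}\partial_tF(\gamma,t)\rangle\bigr).$$
Consequently
\begin{equation}\label{fourier}
\sum_{0<|j|\le N}|g_j|^2=4R\le\kappa^2,\qquad
\bigl|\bigl(g_0,\langle cs^{-m}\partial_tF(\gamma,t)\rangle\bigr)-\xi\bigr|\le2\kappa .
\end{equation}

Let $N\to\infty$. Along a subsequence, $c$ and $y$ converge and, by \eqref{bounds}, $\gamma$ converges uniformly on $S^1$. Then $g$ converges uniformly too. We keep the same letters for the limits. By \eqref{fourier} and Parseval's identity, $\|g-g_0\|\le\kappa$. Thus
$$\|g-\xi'\|\le3\kappa<\varepsilon,\qquad
|\langle cs^{-m}\partial_tF(\gamma,t)\rangle-\xi''|\le2\kappa<\varepsilon.$$
Also $\sup|\gamma-x_0|\le r+\kappa<\varepsilon$ and $|t-t_0|\le r<\varepsilon$. This is impossible, because $\xi$ is free.
\end{proof}

\subsection{Proof of Proposition \ref{push}}\label{proofpush}
Let $W'$ be a ball centred at $y_0$, of radius at most $r/4$, on which $|h|<\kappa r/4$. A class in $H_q(P_{W'},P_{W'\cap\{h<0\}})$ is the image of a class $\sigma\in H_q(S,S')$, where $S\subset P_{W'}$ and $S'\subset S\cap\{h<0\}$ are compact. Choose $b>0$ such that
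$$3b<\kappa r/4,\qquad h<-3b\ \text{ on }S'.$$

\smallskip\noindent\emph{Step 1: adding negative powers of $s$.}
Let $D\subset E_-$ be the ellipsoid $\{\beta:\sum_{j<0}|j||\beta_j|^2\le1\}$. We claim that $S$ can be chosen so that
\begin{equation}\label{thick}
Q\le b\ \text{ on }S,\qquad \Phi\ge\delta\ \text{ on }S\times D,
\end{equation}
with $\delta>0$ independent of $N$.

There is a $\delta_0>0$ with $\Phi\ge2\delta_0$ on $S$. Since $F$ is uniformly continuous on compact subsets of $\bC^n\times I$, there is an $r_0>0$ such that $\Phi(\gamma+\beta,t)\ge\delta_0$ for all $(\gamma,t)\in S$ and all real Laurent polynomials $\beta$ with $\sup_{S^1}|\beta|\le r_0$. For $\beta\in D$ and $0<\rho<1$ we have $|\beta(s/\rho)|\le\rho/(1-\rho)$ on $S^1$. So, for $\rho$ small, independently of $N$,
$$\Phi\bigl(\gamma(\rho s)+\beta(s),t\bigr)=\rho^m\,\Phi\bigl(\gamma(s)+\beta(s/\rho),t\bigr)\ge\rho^m\delta_0 .$$
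The dilations give a homotopy of $P$ which preserves $y$. We may therefore replace $(S,S')$ by its image under a dilation with small $\rho$. This yields \eqref{thick}.

\smallskip\noindent\emph{Step 2: choice of $\eta$ and $N$.}
The polynomial $\Phi_m$ has degree at most $m$ in $\gamma_1,\dots,\gamma_m$. Hence there is a $C\ge1$, independent of $N$, such that $\Phi\le C(1+Q)^{m/2}$ on $\overline W\times E_+\times\{0\}$. Choose $\eta$ satisfying \eqref{eta} and
$$\eta|\log\delta|\le b,\qquad \eta\log C\le b .$$
Then choose $N$ by Lemma \ref{gradient}. Put
$$M=\{y\in W,\ \Phi>0,\ A<1\},\qquad M_-=M\cap\{A<-b\},$$
and let $M^0$ be the intersection of $M$ with $Y\times E_+\times\{0\}$. On $M^0$ we have $Q\ge0$, and therefore
\begin{equation}\label{lower}
A\ge h+Q-b-\tfrac12m\eta\log(1+Q)\ge h-b .
\end{equation}
On $S\times D$, \eqref{thick} gives
\begin{equation}\label{upper}
A\le h+2b-\sum_{j<0}|j||\beta_j|^2<\kappa r/4+2b .
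\end{equation}
Thus $S\times D\subset M$ and $(S'\times D)\cup(S\times\partial D)\subset M_-$. We obtain a class
$$\alpha=\sigma\times[D,\partial D]\in H_{q+nN}(M,M_-).$$

\smallskip\noindent\emph{Step 3: the class $\alpha$ vanishes.}
There is a smooth vector field $v$ on $M$, with $Y$-component $v_y$, such that
$$dA(v)\le-\kappa,\qquad |v_y|\le1,\qquad v=-\theta\ \text{ on }\{R\ge2\}.$$
Indeed, $-\theta$ satisfies the two inequalities on $\{R>1\}$, by \eqref{euler}. Near a point with $R<2$ we use a constant field. If some $\partial A/\partial\gamma_j$ with $j\ne0$ is non-zero at the point, we take a large vector in $E_+\times E_-$. Otherwise we take $-\partial_yA/|\partial_yA|$ and apply Lemma \ref{gradient}. These fields are glued by a partition of unity.

Follow a trajectory of $v$ from a point of $S\times D$, for a time at most $r/2$. The point $y$ stays within distance $3r/4$ of $y_0$. The function $R$ stays bounded, since $|dR(v)|\le2NR$ where $R\ge2$. The function $A$ decreases, so $\eta\log\Phi=h+Q-A$ stays bounded below. Hence the trajectory remains in a compact subset of $M$, and it exists up to time $r/2$. At that time, by \eqref{upper},
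$$A<\kappa r/4+2b-\kappa r/2<-b .$$
So the flow moves $S\times D$ into $M_-$. As no trajectory leaves $M_-$, we get $\alpha=0$.

\smallskip\noindent\emph{Step 4: return to jets.}
Let $Z=M^0\setminus M_-$. It is closed in $M$ and in $M^0\times E_-$. The intersection of these two open sets contains both $Z$ and $S\times D$. By excision and the K\"unneth formula,
$$H_{q+nN}(M,M\setminus Z)\cong H_{q+nN}\bigl(M^0\times E_-,(M^0\times E_-)\setminus Z\bigr)\cong H_q(M^0,M^0\cap M_-).$$
Since $M_-\subset M\setminus Z$, the class $\alpha$ has an image in the first group. It corresponds to the image of $\sigma$ in the last group, which is therefore zero.

Finally, truncation to $m$-jets maps $M^0$ to $P_W$ and is the identity on $S$. By \eqref{lower} it maps $M^0\cap M_-$ into $\{h<0\}$. Hence $\sigma$ maps to zero in $H_q(P_W,P_{W\cap\{h<0\}})$. \qed

\subsection{Theorem}\label{micro}
{\sl The microsupports of $K_m^+$ and $K_m^-$ contain no free covector.}

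\begin{proof}
Let $p=\pi|_P$ and $L=Rp_*\bZ_P$. For $h$ as in Proposition \ref{push},
$$H^q(R\Gamma_{\{h\ge0\}}L)_{y_0}=\varinjlim_W H^q(P_W,P_{W\cap\{h<0\}}).$$
By the universal coefficient theorem, the composite of two maps which are zero on homology is zero on cohomology. So this limit vanishes. Since the set of free covectors is open, it is disjoint from $\MS(L)$ by \cite[5.1.1, 5.1.2]{KS}.

As $P$ is an oriented manifold, $L$ is, up to a shift, the Verdier dual of the constructible complex $Rp_!\bZ_P$. Hence $\MS(Rp_!\bZ_P)=-\MS(L)$ contains no free covector. In the triangle
$$Rp_!\bZ_P\longrightarrow R\pi_!\bZ_{J_m}\longrightarrow K_m^-\overset{+1}{\longrightarrow}$$
the middle term is constant. This proves the assertion for $K_m^-$. For $K_m^+$, replace $F$ by $-F$.
\end{proof}

We call a complex \emph{locally constant} if its cohomology sheaves are. On a manifold, such complexes form a triangulated subcategory. They are the complexes whose microsupport lies in the zero section \cite[5.4.5]{KS}.

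\subsection{Lemma}\label{passage}
{\sl Let $\Sigma\subset F^{-1}(0)$ be a connected submanifold of $Y$ on which $K_m^+$ and $K_m^-$ are locally constant for all $m\ge1$. For $y=(x,t)\in\Sigma$, let $f_y$ be the germ of $F(x+\cdot\,,t)$ at $0$. Then the groups $H_c^*(\cX_m^\pm(f_y);\bZ)$ are independent of $y\in\Sigma$, up to isomorphism.}

\begin{proof}
We work over $\Sigma$. Call a locally closed set $X\subset J_m|_\Sigma$ \emph{steady} if $R\pi_!\bZ_X$ is locally constant. Put
$$O_m=\{\Phi_1=\dots=\Phi_{m-1}=0\},\qquad O_m^\pm=O_m\cap\{\pm\Phi_m\ge0\},$$
and $O_m^0=O_m^+\cap O_m^-$.

We first show that $O_m^\pm$ is steady. Fix $y$ and $1\le l<m$, and let $B_l$ be the set of jets over $y$ along which $F$ has order exactly $l$. The flow of $s^{m-l+1}\partial_s$ acts on $B_l$ by reparametrization. At time $a$ it preserves $\Phi_l$ and adds $al\Phi_l$ to $\Phi_m$. Hence
$$B_l\cap\{\pm\Phi_m\ge0\}\cong(B_l\cap\{\Phi_m=0\})\times[0,\infty),$$
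and this space has no compactly supported cohomology. It follows that the restriction map $K_m^\pm|_\Sigma\to R\pi_!\bZ_{O_m^\pm}$ is an isomorphism on stalks. So $O_m^\pm$ is steady.

Now $O_1=J_1|_\Sigma$ is steady. If $O_m$ is steady, then so is $O_m^0$, by the Mayer--Vietoris triangle of the closed cover $O_m=O_m^+\cup O_m^-$. Then $O_{m+1}=O_m^0\times\bR^n$ is steady too. By induction all the $O_m^0$ are steady. Therefore $O_m^\pm\setminus O_m^0$ is steady, and its fibre over $y$ is $\cX_m^\pm(f_y)$.
\end{proof}

\section{Constancy of the real invariants}

\subsection{}\label{facts}
We need two known properties of a holomorphic germ $F(x,t)$ on $(\bC^n\times\bC,0)$ such that $F(0,t)=0$ and the Milnor number of $F(\cdot,t)$ at $0$ is finite, positive and constant.
\begin{itemize}
\item[(a)] Near the origin, $\partial_xF$ vanishes only on $\{0\}\times\bC$, and $|\partial_tF|\le C|\partial_xF|$ for some constant $C$. See \cite{LS,T1} and \cite[Theorem 1.1]{Gr}.
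\item[(b)] There is a relative Bernstein identity $\mathcal P F^{z+1}=B(z)F^z$. Here $B\in\bC[z]$ is non-zero, and $\mathcal P$ is a polynomial in $z$ and $\partial_x$ whose coefficients are holomorphic in $(x,t)$ near the origin. See \cite{Ge,BGM}.
\end{itemize}

\subsection{Theorem}\label{main}
{\sl Let $(f_t)_{t\in T}$ be a real $\mu$-constant family. Then
\begin{itemize}
\item[1)] for each $m\ge1$ and each sign, the groups $H_c^*(\cX_m^\pm(f_t);\bZ)$ are independent of $t$, up to isomorphism;
\item[2)] the Fukui invariants and the Koike--Parusi\'nski zeta functions of $f_t$ are independent of $t$;
\item[3)] the thresholds $\lambda^+(f_t)$, $\lambda^-(f_t)$ and $\lambda(f_t)$ are independent of $t$.
\end{itemize}
Suppose in addition that $f_t=F(\cdot,t)$, with $F$ real analytic near the origin of $\bR^n\times\bR$. Then
\begin{itemize}
\item[4)] there is a neighbourhood $U\times I$ of the origin such that, for all $\varphi\in C_c^\infty(U)$ and $0<c<\lambda^\pm(f_0)$, the integral
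$$\int_{\{\pm f_t>0\}}|f_t|^{-c}\varphi\,dx$$
converges absolutely and is a continuous function of $t\in I$.
\end{itemize}}

\medskip
Statement 3) rests on the following real form of Musta\c t\u a's formula \cite{Mu}. We postpone its proof to \S\ref{proofformula}.

\subsection{Lemma}\label{formula}
{\sl Let $f:(\bR^n,0)\to(\bR,0)$ be a non-zero analytic germ, and put $\dim\emptyset=-\infty$. Then
\begin{itemize}
\item[a)] $\dim\cX_m^\pm(f)=\sup\{q: H_c^q(\cX_m^\pm(f);\bZ/2)\neq0\}$;
\item[b)] $\lambda^\pm(f)=\inf_{m\ge1}\bigl(n(m+1)-\dim\cX_m^\pm(f)\bigr)/m$.
\end{itemize}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be the common Milnor number. If $\mu=0$, everything follows from the implicit function theorem, so assume $\mu\ge1$.

1) We first reduce to an analytic family of polynomials. Let $\mathfrak m$ be the maximal ideal of $\bC\{x\}$. By Nakayama's lemma, a germ $g$ has Milnor number $\mu$ if and only if
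\begin{equation}\label{rank}
\dim_\bC\bC\{x\}/\bigl((\partial g)+\mathfrak m^{\mu+1}\bigr)=\mu .
\end{equation}
This prescribes the rank of a matrix which depends linearly on the $(\mu+1)$-jet of $g$. Also, $\cX_m^\pm(g)$ depends only on the $m$-jet of $g$. Fix $d\ge\max(m,\mu+1)$, and let $\mathcal M$ be the semialgebraic set of real polynomials of degree at most $d$, vanishing at $0$ and satisfying \eqref{rank}. The $d$-jets of the $f_t$ lie in one connected component of $\mathcal M$. Any two of them are thus joined by a semialgebraic path.

By Puiseux's theorem, such a path has an analytic parametrization on each side of each of its points. It is therefore enough to prove constancy near $t=0$ for a polynomial $F(x,t)$ as in \S\ref{setting}, with $k=1$ and $F(\cdot,t)\in\mathcal M$ for small $t\ge0$. The minors of the above matrix are analytic in $t$. Hence \eqref{rank} holds for all small complex $t$, and \S\ref{facts}(a) applies. We work in the neighbourhood of the origin which it provides.

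Consider a covector $(0,\tau)$, $\tau\ne0$, at a point $(0,t_0)$. If $\varepsilon$ is small and $\gamma,t,c$ satisfy the inequalities of Definition \ref{free}, then
$$|\tau|-\varepsilon<|\langle cs^{-m}\partial_tF(\gamma,t)\rangle|\le C\,\|cs^{-m}\partial_xF(\gamma,t)\|\le C\varepsilon .$$
This fails for $\varepsilon\le|\tau|/(C+1)$. So $(0,\tau)$ is free, for every $m$.

By \eqref{support}, $K_m^\pm=i_*i^{-1}K_m^\pm$, where $i$ is the inclusion of the $t$-axis. If $\tau\in\MS(i^{-1}K_m^\pm)$, then $(0,\tau)\in\MS(K_m^\pm)$ by \cite[5.4.4]{KS}, and $\tau=0$ by Theorem \ref{micro}. Thus all the $K_m^\pm$ are locally constant along the axis, and Lemma \ref{passage} gives 1).

2) and 3) The integral groups in 1) determine $\chi_c$ and the groups with coefficients in $\bZ/2$. By Lemma \ref{formula}, they also determine the dimensions of the contact loci, whether these loci are empty, and the thresholds.

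4) We treat the sign $+$ and write $\lambda^+$ for the common threshold. As above, the complexification of $F$ has constant Milnor number. Choose a ball $U$ and an interval $I$ such that \S\ref{facts}(a) and (b) hold near $\overline U\times\overline I$.

We first check convergence. At the origin it follows from 3). The other zeros of $f_t$ in $U$ are regular, so they cause no divergence if $\lambda^+\le1$. Suppose $\lambda^+>1$. Then regular zeros of $f_0$ cannot accumulate at $0$, and for $n=1$ the order of $f_0$ cannot be odd. After shrinking $U$, the function $f_0$ is therefore non-zero and of constant sign on $\overline U\setminus\{0\}$. After shrinking $I$, each $f_t$ has this sign on $\partial U$. If $f_t$ had a regular zero in $U$, it would also take the opposite sign, and it would have an extremum in $U\setminus\{0\}$. This contradicts (a). So in this case there are no other zeros.

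It follows that, for each $t\in I$, the function
$$Z(z,t)=\int_{\{f_t>0\}}f_t^{\,z}\,\varphi\,dx$$
is holomorphic for $\operatorname{Re}z>-\lambda^+$. Take an integer $l>c+1$, and put $B_l(z)=B(z)B(z+1)\cdots B(z+l-1)$. Apply (b) $l$ times and integrate by parts in $x$. For $\operatorname{Re}z$ large we get
$$B_l(z)Z(z,t)=\int_{\{f_t>0\}}f_t^{\,z+l}\,\psi(x,t,z)\,dx=:G(z,t).$$
Here $\psi$ is smooth, polynomial in $z$, and zero for $x\notin\operatorname{supp}\varphi$. So $G$ is continuous in $(z,t)$ and holomorphic in $z$ for $\operatorname{Re}z>-l$. By analytic continuation the identity holds near $z=-c$. Let $\Gamma$ be a small circle around $-c$ which avoids the roots of $B_l$. Cauchy's formula gives
$$Z(-c,t)=\frac1{2\pi i}\int_\Gamma\frac{G(z,t)}{B_l(z)(z+c)}\,dz,$$
and the right hand side is continuous in $t$.
\end{proof}

\subsection{Proof of Lemma \ref{formula}}\label{proofformula}
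a) By dilation, $\cX_m^\pm(f)$ is homeomorphic to the product of $\bR$ with the real algebraic set on which the leading coefficient is $\pm1$. A non-empty real algebraic set has a non-zero fundamental class in Borel--Moore homology with coefficients in $\bZ/2$ \cite{BH}. This homology is dual to $H_c^*$ and vanishes above the dimension. The assertion follows.

b) We treat the sign $+$. By resolution of singularities there is a proper composition of blow-ups $\omega:\widetilde U\to U$ of a neighbourhood of $0$ with the following properties. It is an isomorphism over $\{f\ne0\}$. The zero set of $f\circ\omega$ is a divisor $\bigcup E_i$ with simple normal crossings, and $\omega^{-1}(0)$ is a union of some of the $E_i$. Locally, $f\circ\omega$ and the Jacobian of $\omega$ are units times monomials, of orders $N_i\ge1$ and $\nu_i-1$ along $E_i$.

Call a set of indices $\Delta$ \emph{admissible} if some point of $\omega^{-1}(0)$ lies in the closure of $\{f\circ\omega>0\}$ and on exactly those $E_i$ with $i\in\Delta$. Integrating monomials over orthants, we find
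\begin{equation}\label{res}
\lambda^+(f)=\inf\{\nu_i/N_i:\ i\in\Delta,\ \Delta\text{ admissible}\}.
\end{equation}

An analytic arc at $0$ along which $f$ has order $m$ lifts uniquely to $\widetilde U$. The lift has orders of contact $k_i\ge1$ with the $E_i$, for $i$ in some set $\Delta$, and $\sum k_iN_i=m$. Given such $\Delta$ and $(k_i)$, lifts along which $f\circ\omega$ has positive leading coefficient exist exactly when $\Delta$ is admissible. For $l$ large, their $l$-jets then form a manifold of dimension $n(l+1)-\sum k_i$. The Jacobian has order $e=\sum k_i(\nu_i-1)$ along them.

We now use the change of variables lemma, see \cite[Lemma 3.4]{DL} and, for real analytic arcs, \cite[\S4]{KP}. For $l\ge2e$, it states that the fibre of the map induced by $\omega$ on $l$-jets, through a jet of Jacobian order $e$, is a copy of $\bR^e$ consisting of jets which agree modulo $s^{l-e+1}$. For $l$ large, the manifold above is thus a union of fibres, and its image has dimension $n(l+1)-\sum k_i\nu_i$. The union of these finitely many images is $\cX_m^+(f)\times\bR^{n(l-m)}$. Hence
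$$n(m+1)-\dim\cX_m^+(f)=\inf\sum_{i\in\Delta}k_i\nu_i,$$
where the infimum is over admissible $\Delta$ and integers $k_i\ge1$ with $\sum k_iN_i=m$. Divide by $m$ and take the infimum over $m$. Since any one of the $k_i$ may tend to infinity while the others stay fixed, the result is the right hand side of \eqref{res}. \qed

\medskip
Theorem \ref{micro} also applies to non-isolated singularities.

\subsection{Theorem}\label{whitney}
{\sl Let $f$ be a non-constant real polynomial in $n$ variables. Take a complex algebraic Whitney stratification of $V=\{f=0\}\subset\bC^n$ whose strata, possibly disconnected, are stable under complex conjugation. Let $S$ be a stratum and $\Sigma$ a connected component of $S\cap\bR^n$. Then statements 1), 2) and 3) of Theorem \ref{main} hold for the germs of $f$ at the points of $\Sigma$.}

\begin{proof}
We use \S\ref{setting} with $k=0$ and $F=f$. Let $\Lambda$ be the closure of $\{(z,c\,df(z)):z\in\bC^n,\ c\in\bC\}$. A real covector outside $\Lambda$ is free. Indeed, a continuous function $g$ on $S^1$ with $\|g\|<\varepsilon$ satisfies $|g(s)|<\varepsilon$ for some $s$.

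A Whitney stratification of $V$ satisfies Thom's condition $a_f$ \cite{BMM,Pa}. This means that every covector of $\Lambda$ at a point of $V$ annihilates the tangent space to the stratum of that point. Near $V$, all critical points of $f$ lie on $V$. By \eqref{support} and Theorem \ref{micro}, near $\Sigma$ the set $\MS(K_m^\pm)$ therefore consists of covectors conormal to strata of $V$.

The set $\Sigma$ is a real analytic manifold. Let $\zeta\in\MS(K_m^\pm|_\Sigma)$ be a covector at $x\in\Sigma$. By \cite[6.2.4, 6.4.4]{KS} there are points $x_j\in\Sigma$ and $(x_j',\xi_j)\in\MS(K_m^\pm)$ such that
$$x_j\to x,\qquad x_j'\to x,\qquad \xi_j|_{T_{x_j}\Sigma}\to\zeta,\qquad |x_j-x_j'|\,|\xi_j|\to0 .$$
Complex Whitney stratifications satisfy Verdier's condition $(w)$ \cite{T2}. So a unit vector tangent to $S$ at $x_j$ lies within distance $C|x_j-x_j'|$ of the tangent space at $x_j'$ to the stratum of $x_j'$. It follows that
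$$\bigl|\,\xi_j|_{T_{x_j}\Sigma}\,\bigr|\le C|x_j-x_j'|\,|\xi_j|,$$
and hence $\zeta=0$. Thus $K_m^\pm|_\Sigma$ is locally constant for all $m$. We conclude by Lemmas \ref{passage} and \ref{formula}.
\end{proof}

\subsection{Example}\label{examples}
The germs $x^2+y^2+tz^2$, $t\neq0$, all have Milnor number one, and their complex parameter space is connected. The real threshold is $3/2$ for $t>0$ and $1$ for $t<0$. So connectedness has to be required of the real parameter space.

Next, consider $F(x,t)=t^2x^2+x^4$ on $\bR\times\bR$. The only real critical point of $f_t$ is the origin, and at all real points
$$|\partial_tF|=2|t|x^2\le|x|(t^2+x^2)\le\tfrac12|\partial_xF| .$$
Both conditions of \S\ref{facts}(a) thus hold over $\bR$. Yet $\lambda(f_0)=1/4$, while $\lambda(f_t)=1/2$ for $t\ne0$. The inequality fails at the complex critical points $x=\pm it/\sqrt2$, which split off from the origin. So Theorem \ref{main} does need its hypothesis on the complexification.

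\end{document}
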